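\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{df}[theorem]{\textsc{Definition}}
\newtheorem{exmp}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}

\begin{document}

\begin{center}
\Large{\textbf{\textsc{Virtual mutations via a common idempotent algebra}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\textbf{Abstract.} We give a short proof of the theorem of Holm, Skowro\'nski and Skowyrski that a virtual mutation
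of a weighted surface algebra is derived equivalent to that algebra, and hence is symmetric, tame and periodic of
period $4$. The two algebras share an idempotent algebra, and one exact sequence controls each remaining vertex. No
basis of the mutated algebra is needed. We also prove that a virtual mutation is not a weighted surface algebra,
except in one family with six simple modules, where the original statement has to be corrected.

\section{Introduction and the main result}\label{sec:intro}

We fix an algebraically closed field $K$. Modules are finite-dimensional right modules, and paths in a quiver are read
from left to right. A finite-dimensional algebra $A$ is \emph{symmetric} if it is isomorphic to its $K$-dual as a
bimodule. It is \emph{periodic of period $n$} if $n$ is the least positive integer for which the $n$-th syzygy of the
bimodule $A$ is isomorphic to $A$.

The principal examples of tame symmetric algebras of period $4$ are the weighted surface algebras of Erdmann and
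Skowro\'nski \cite{ES2,ES3,ES5}. Such an algebra $\Lambda$ is built from a quiver $Q$ with two permutations $f$ and $g$
of its arrows. Certain arrows of $Q$, called virtual, are absent from the Gabriel quiver of $\Lambda$. Given a sequence
$\xi=(\xi_1,\dots,\xi_r)$ of virtual arrows from different $g$-orbits of length $2$, Holm, Skowro\'nski and Skowyrski
\cite{HSS} defined, by a quiver and relations, the \emph{virtual mutation} $\Lambda(\xi)$ of $\Lambda$. Their
definition assumes that $Q$ has at least four vertices and that $\Lambda$ is not the singular spherical algebra. The
construction was later extended in \cite{SS}.

Our purpose is a simpler proof of the main theorem of \cite{HSS}, in the following form.

\begin{mthm} Every virtual mutation $\Lambda(\xi)$ of a weighted surface algebra $\Lambda$ has the following
properties.
\begin{enumerate}[$(1)$]
\item It is finite-dimensional and symmetric.
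\item It is derived equivalent to $\Lambda$.
\item It is not isomorphic to a weighted surface algebra, unless
\begin{enumerate}
\item[$(E)$] $Q$ is the spherical quiver, all weights are $1$, $r=2$, and the sources of $\xi_1$ and $\xi_2$ lie on the
same $g$-cycle of length $4$.
\end{enumerate}
In case $(E)$ it is isomorphic to a non-singular spherical algebra.
\item It is representation-infinite and tame.
\item It is periodic of period $4$.
\end{enumerate}
\end{mthm}

In \cite{HSS}, which we quote in its arXiv version, statement (3) appears without an exception, and so is false in case
$(E)$. The exception agrees with earlier work. Raising one weight in $(E)$ produces the higher spherical algebras
\cite[Example 5.3]{HSS}, and it is noted in \cite{ES4} that their presentation gives a spherical algebra for weight $1$.

The proof in \cite{HSS} first finds the socle and a basis of $\Lambda(\xi)$. It then checks the relations of
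$\Lambda(\xi)$ in the endomorphism algebra $\Gamma$ of a tilting complex, and repeats the basis argument for $\Gamma$
in order to compare dimensions. We keep the tilting complex and the homomorphism $\Lambda(\xi)\to\Gamma$ of \cite{HSS},
but we compute no socle or basis for either algebra. Let $e$ be the sum of the idempotents at the vertices which are
not mutated. We show that $e\Lambda e$ is presented by relations which visibly hold in $\Lambda(\xi)$
(Proposition \ref{prop:corner}). Most of this is a change of notation, and the rest says that one central element
annihilates certain arrows. A short chase in an exact sequence then gives $\Lambda(\xi)\cong\Gamma$. The facts we quote
without proof, Theorems \ref{thm:tilt}, \ref{thm:inv} and \ref{thm:ES}, are also the input of \cite{HSS}. No result
proved in \cite{HSS} is used.

The idea of comparing the two algebras first on the unchanged vertices comes from Dugas
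\cite[Sections 3 and 4]{Du1}, who describes the mutation of any weakly symmetric algebra at one vertex without loops.
His presentation contains all relations of the idempotent algebra, and a further family of relations defined
implicitly. Proposition \ref{prop:corner} and Lemma \ref{lem:exact} allow us to work with the explicit list of
\cite{HSS} instead.

Sections \ref{sec:der} and \ref{sec:wta} collect the quoted facts. Section \ref{sec:vm} defines virtual mutations and
proves the two statements just mentioned. Section \ref{sec:ex} treats the example behind $(E)$, and Section
\ref{sec:proof} completes the proof.

\section{Derived equivalences}\label{sec:der}

Let $A$ be a basic, indecomposable, finite-dimensional symmetric algebra. Morphisms of bounded complexes of projective
$A$-modules are taken up to homotopy. The following construction goes back to Okuyama and Rickard; see
\cite[Proposition 2.1]{Du2} and \cite[Theorem 6.4]{Ric1}.

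\begin{theorem}\label{thm:tilt} Let $A_A=P'\oplus P''$ be a proper decomposition and $P'\to P$ a left
$\add(P'')$-approximation. Then $T=P''\oplus(P'\to P)$, with $P''$ and $P$ in degree $0$, is a tilting complex. In
particular, $\Hom(T,T[k])=0$ for $k\neq0$, and $\End(T)$ is derived equivalent to $A$.
\end{theorem}

\begin{theorem}\label{thm:inv} Let $A'$ be a finite-dimensional algebra derived equivalent to $A$. Then $A'$ is
symmetric. If $A$ is periodic of period $4$, then so is $A'$. If $A$ is representation-infinite and tame, then so is
$A'$.
\end{theorem}

The first two assertions are \cite[Corollary 5.3]{Ric3} and \cite[Theorem 2.9]{ES1}. The last holds because $A$ and
$A'$ are stably equivalent \cite[Corollary 2.2]{Ric2}; see \cite[Theorems 4.4 and 5.6]{CB} and \cite[Corollary 2]{KZ}.

\section{Weighted triangulation algebras}\label{sec:wta}

A \emph{triangulation quiver} $(Q,f)$ consists of a finite connected quiver $Q$ with at least two vertices, in which
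exactly two arrows start and two arrows end at each vertex, and a permutation $f$ of its arrows such that $f^3=1$ and
$f(\eta)$ starts where $\eta$ ends. Let $\bar\eta$ be the other arrow with the same source as $\eta$, and put
$g(\eta)=\overline{f(\eta)}$. Thus $gf^2(\eta)=\bar\eta$.

Choose \emph{weights} $m_\eta\in\{1,2,\dots\}$ and \emph{parameters} $c_\eta\in K^*$, both constant on $g$-orbits. Let
$n_\eta$ be the length of the $g$-orbit of $\eta$, and put $\ell_\eta=m_\eta n_\eta$. The arrow $\eta$ is
\emph{virtual} if $\ell_\eta=2$. One requires that $\ell_\eta\geqslant2$ always, that $\ell_\eta\geqslant3$ if
$\bar\eta$ is virtual, and that $\ell_\eta\geqslant4$ if $\bar\eta$ is a virtual loop. Let
$B_\eta=\eta g(\eta)\cdots g^{\ell_\eta-1}(\eta)$, and let $A_\eta$ be $B_\eta$ without its last arrow.

To shorten the definitions, we call $\eta$ \emph{special} if it is virtual, or if $m_\eta=1$, $n_\eta=3$ and $f(\eta)$
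is virtual.

\begin{df}[\cite{ES3,ES5}] The \emph{weighted triangulation algebra} $\Lambda=\Lambda(Q,f,m_\bullet,c_\bullet)$ is
the quotient of $KQ$ by the following \emph{defining relations}:
\begin{enumerate}[(W1)]
\item $\eta f(\eta)-c_{\bar\eta}A_{\bar\eta}$, for all arrows $\eta$;
\item $\eta\,f(\eta)\,gf(\eta)$, whenever $\bar\eta$ is not special;
\item $\eta\,g(\eta)\,fg(\eta)$, whenever $f(\eta)$ is not special.
\end{enumerate}
\end{df}

Every triangulation quiver comes from a triangulated surface, so these are exactly the weighted surface algebras.

We index the paths in (W2) and (W3) by their middle arrows:
$$Z(y)=f^{-1}(y)\,y\,g(y),\qquad Z'(y)=g^{-1}(y)\,y\,f(y).$$
Then $Z(y)$ is a defining relation if and only if $gf(y)$ is not special, and $Z'(y)$ is one if and only if
$gf^{-1}(y)=\bar y$ is not special. In particular,
\begin{equation}\label{eq:four}
\begin{array}{l}
Z(y)\mbox{ is a defining relation if }\ell_{f(y)}\geqslant4,\\[2pt]
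Z'(y)\mbox{ is a defining relation if }\ell_{f^{-1}(y)}\geqslant4.
\end{array}
\end{equation}

Applying (W1) to the last two arrows of $\eta f(\eta)f^2(\eta)$, or to the first two, gives the identities
\cite[Lemma 2.9]{ES3}
\begin{equation}\label{eq:central}
c_\eta B_\eta=\eta f(\eta)f^2(\eta)=c_{\bar\eta}B_{\bar\eta}.
\end{equation}
So, modulo (W1) alone, this element depends only on the source $x$ of $\eta$. We denote it by $z_x$. Since
$B_\eta\eta=\eta B_{g(\eta)}$, the sum $\sum_xz_x$ is central modulo (W1).

We put $P_x=e_x\Lambda$, and regard an element of $e_x\Lambda e_y$ as a map $P_y\to P_x$ by left multiplication. The
next theorem is taken from \cite[Theorems 1.1--1.3, Sections 2 and 3, Lemma 4.7]{ES3}, as amended in \cite{ES5}.

\begin{theorem}\label{thm:ES} The algebra $\Lambda$ is periodic of period $4$ if and only if it is not a singular disc,
triangle, tetrahedral or spherical algebra. In that case the following hold.
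\begin{enumerate}[$(1)$]
\item $\Lambda$ is finite-dimensional, symmetric, representation-infinite and tame, and $\Omega^4S\cong S$ for every
simple module $S$.
\item The arrows generate $\rad\Lambda$, and the Gabriel quiver of $\Lambda$ is $Q$ without its virtual arrows.
\item Let $\eta$ be a non-virtual arrow with source $x$. Then $P_x$ has a basis consisting of the initial subpaths of
$B_\eta$ (including $e_x$ and $B_\eta$), together with $\eta f(\eta)$ if $\bar\eta$ is virtual, and with the
non-trivial proper initial subpaths of $B_{\bar\eta}$ otherwise. In particular,
$\dim_KP_x=\ell_\eta+\ell_{\bar\eta}$. The socle of $P_x$ is spanned by $B_\eta$.
\end{enumerate}
\end{theorem}

\section{Virtual mutations}\label{sec:vm}

Let $\Lambda=\Lambda(Q,f,m_\bullet,c_\bullet)$, where $Q$ has at least four vertices. Fix $r\geqslant1$ different
$g$-orbits $(\xi_i\ \mu_i)$ of length $2$ and weight $1$, and put $\xi=(\xi_1,\dots,\xi_r)$. The $f$-orbits
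$(\alpha_i\ \xi_i\ \delta_i)$ and $(\beta_i\ \nu_i\ \mu_i)$ form a subquiver, which we call a \emph{block}. It is drawn
on the left; the right-hand picture shows what will replace it.
$$\xymatrix@R=0.6cm@C=1.1cm{&c_i\ar[rd]^{\beta_i}\ar@<-0.1cm>[dd]_{\xi_i}&\\
a_i\ar[ru]^{\alpha_i}&&b_i\ar[ld]^{\nu_i}\\
&d_i\ar[lu]^{\delta_i}\ar@<-0.1cm>[uu]_{\mu_i}&}
\qquad\qquad
\xymatrix@R=0.6cm@C=1.1cm{&c_i\ar[ld]_{\alpha_i^*}&\\
a_i\ar[rr]^{\tau_i}&&b_i\ar[ld]^{\nu_i}\ar[lu]_{\beta_i^*}\\
&d_i\ar[lu]^{\delta_i}&}$$
The permutation $g$ acts by $\alpha_i\mapsto\beta_i\mapsto\bar\nu_i$ and $\nu_i\mapsto\delta_i\mapsto\bar\alpha_i$. None
of these arrows is virtual, because $\beta_i=\bar\xi_i$ and $\delta_i=\bar\mu_i$ are not. Hence different blocks have no
common arrow, and the $2r$ vertices $c_i,d_i$ differ from each other and from all $a_j,b_j$. Also $a_i\neq b_i$, since
otherwise the block would be all of $Q$. Thus $n_{\alpha_i},n_{\nu_i}\geqslant3$, and $\nu_i$ is special exactly when
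$\ell_{\nu_i}=3$. An arrow in none of the $r$ blocks is called \emph{outer}. The outer arrows are permuted by $f$.

As in \cite{HSS}, we normalize so that $c_{\xi_i}=1$. This is possible because multiplying $\xi_i$ and $\delta_i$ by
mutually inverse scalars changes only the parameters of these two arrows.

The union of two blocks with $\{a_1,b_1\}=\{a_2,b_2\}$ is the \emph{spherical quiver}. It has two $g$-orbits of length
$2$ and two of length $4$. If all weights are $1$, the algebra is called \emph{spherical}. With the parameters of both
short orbits normalized, it is \emph{singular} exactly when those of the long orbits have product $1$
\cite[Example 3.6]{ES3}. \emph{We assume from now on that $\Lambda$ is not a singular spherical algebra.} Disc and
triangle algebras have fewer than four vertices, and tetrahedral algebras have no virtual arrows. So all of Theorem
\ref{thm:ES} applies to $\Lambda$.

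The relations (W1) for $\beta_i$ and $\delta_i$ read $\xi_i=\beta_i\nu_i$ and $\mu_i=\delta_i\alpha_i$. We treat them as
abbreviations and write $\Lambda=KQ^\circ/I$, where $Q^\circ$ is $Q$ without the arrows $\xi_i,\mu_i$. Put
$$e=1-\sum_{i=1}^re_{c_i},\qquad\tau_i=\alpha_i\beta_i.$$
The only arrows of $Q^\circ$ at $c_i$ are $\alpha_i$ and $\beta_i$. Therefore
$$e(KQ^\circ)e=KQ^*,$$
where $Q^*$ is the quiver on the vertices other than $c_1,\dots,c_r$ whose arrows are the outer arrows and all
$\tau_i,\nu_i,\delta_i$.

Let $f^*$ agree with $f$ on outer arrows and have the further orbits $(\tau_i\ \nu_i\ \delta_i)$. For an arrow $\eta$ of
$Q^*$, let $\tilde\eta$ be the other arrow of $Q^*$ with the same source, with the convention
$\tilde\delta_i=\delta_i$. Put $g^*(\eta)=\widetilde{f^*(\eta)}$. The $g^*$-cycles are then the $g$-cycles in $Q^\circ$,
with each $\alpha_i\beta_i$ read as $\tau_i$. We name the neighbours of a block on these cycles as follows:
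$$\sigma_i\stackrel{g^*}{\longmapsto}\tau_i\stackrel{g^*}{\longmapsto}\gamma_i=\tilde\nu_i,\qquad\quad
\omega_i\stackrel{g^*}{\longmapsto}\nu_i\stackrel{g^*}{\longmapsto}\delta_i\stackrel{g^*}{\longmapsto}\rho_i=\tilde\tau_i.$$
The arrows $\sigma_i,\gamma_i,\omega_i,\rho_i$ belong to $Q^*$ and need not be outer.

Let $B^*_\eta$ be $B_\eta$ read as a path in $Q^*$, with the conventions $B_{\tau_i}=B_{\alpha_i}$ and
$c_{\tau_i}=c_{\alpha_i}$. Its length is at least $2$, since no $\tau_i$ is a loop. Let $A^*_\eta$ be $B^*_\eta$ without
its last arrow in $Q^*$, and put
$$w_i=\nu_i\delta_i-c_{\gamma_i}A^*_{\gamma_i}.$$
Finally, let $Q(\xi)$ be $Q^*$ together with the vertices $c_i$ and the arrows $\beta_i^*:b_i\to c_i$ and
$\alpha_i^*:c_i\to a_i$. The following is \cite[Definition 4.4]{HSS}, where $\alpha_i^*,\beta_i^*$ are written
$\alpha_i,\beta_i$.

\begin{df} The \emph{virtual mutation} $\Lambda(\xi)$ is the quotient of $KQ(\xi)$ by the relations:
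\begin{enumerate}[(V1)]
\item $\beta_i^*\alpha_i^*-w_i$, $\ \alpha_i^*\tau_i$ and $\tau_i\beta_i^*$, for all $i$;
\item $\eta f^*(\eta)-c_{\tilde\eta}A^*_{\tilde\eta}$, for the arrows $\eta$ of $Q^*$ other than the $\nu_i$;
\item $\eta\,f^*(\eta)\,g^*f^*(\eta)$, for $\eta=\delta_i$, and for outer $\eta$ with $\bar\eta$ not special;
\item $\eta\,g^*(\eta)\,f^*g^*(\eta)$, for the arrows $\eta$ of $Q^*$ other than the $\nu_i$, the $\omega_i$, the
$\tau_i$ with $\nu_i$ special, and the arrows $\eta$ of $Q$ with $f(\eta)$ special.
\end{enumerate}
\end{df}

Let $J$ be the ideal of $KQ^*$ generated by (V2)--(V4) and the elements $\tau_iw_i$ and $w_i\tau_i$. By (V1), all of
$J$ vanishes in $\Lambda(\xi)$.

\begin{prop}\label{prop:corner} We have $J=eIe$, and hence $e\Lambda e=KQ^*/J$.
\end{prop}

\begin{proof} For a defining relation $u$ of $\Lambda$, form $[u]\in KQ^*$ by multiplying $u$ on the left by $\alpha_i$
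if it starts at some $c_i$, and on the right by $\beta_j$ if it ends at some $c_j$. The elements $[u]$ generate $eIe$ as
an ideal of $KQ^*$.

\emph{Step 1. The generators of $J$ are among the $[u]$.} We have $A_{\beta_i}=\beta_iA^*_{\gamma_i}$ and
$A_{\bar\nu_i}=A^*_{\gamma_i}\alpha_i$. So the relations (W1) for $\xi_i$ and $\nu_i$ are
\begin{equation}\label{eq:w}
\beta_iw_i\quad\mbox{and}\quad w_i\alpha_i,
\end{equation}
and they give $\tau_iw_i$ and $w_i\tau_i$. The relations (W1) for $\alpha_i$, for $\mu_i$ and for outer $\eta$ are
the relations (V2) for $\tau_i$, for $\delta_i$ and for $\eta$, respectively.

The relations (V3) and (V4) are the $[u]$ for the defining relations $u=Z(y)$ with $y$ outer or $y=\beta_i$, and
$u=Z'(y)$ with $y$ outer or $y=\alpha_i$. Indeed, excluding $\eta=\omega_i,\nu_i$ in (V4) excludes the middle arrows
$\nu_i,\delta_i$. The other exclusions are those of (W2) and (W3), where a first arrow $\tau_j$ corresponds to the first
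arrow $\beta_j$, with $f(\beta_j)=\nu_j$.

Here $Z(\beta_i)$ and $Z'(\alpha_i)$ are always defining relations, because the non-virtual arrows
$gf(\beta_i)=\delta_i$ and $\bar\alpha_i$ are not special. Namely, $f(\delta_i)=\alpha_i$ is not virtual; and if
$n_{\bar\alpha_i}=3$, then $g(\bar\alpha_i)=\nu_i$, so $f(\bar\alpha_i)=\bar\nu_i$ is not virtual. Thus
$J\subseteq eIe$ and
\begin{equation}\label{eq:zero}
\delta_i\tau_i\gamma_i\in J,\qquad\sigma_i\tau_i\nu_i\in J.
\end{equation}

\emph{Step 2. The remaining $[u]$.} We now calculate in $KQ^*/J$. By Step 1, all consequences of (W1) which lie in
$KQ^*$ hold there. So $z=e\sum_xz_x$ is central, and \eqref{eq:central} gives
$$e_{a_i}z=\tau_i\nu_i\delta_i,\qquad e_{b_i}z=\nu_i\delta_i\tau_i,\qquad
e_xz=c_\eta B^*_\eta\ \mbox{ if $\eta$ starts at $x$}.$$
The paths $Z(\alpha_i),Z(\nu_i),Z'(\beta_i),Z'(\delta_i)$ are not defining relations, since $\xi_i,\mu_i$ are virtual.
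This leaves
$$[Z(\xi_i)]=[Z'(\mu_i)]=z\tau_i,\qquad[Z(\mu_i)]=z\nu_i,\qquad[Z'(\xi_i)]=\delta_iz,$$
$$[Z(\delta_i)]=z\rho_i,\qquad[Z'(\nu_i)]=\omega_iz.$$
So we must show that $z$ annihilates $\tau_i,\nu_i,\delta_i,\rho_i$ and $\omega_i$.

Each of the paths $\delta_iB^*_{\tau_i}$, $B^*_{\gamma_i}\nu_i$, $\tau_i\nu_i\delta_i\tau_i\gamma_i$ and
$\sigma_i\tau_i\nu_i\delta_i\tau_i$ contains a path from \eqref{eq:zero}. Hence
\begin{equation}\label{eq:kill}
z\delta_i=z\nu_i=z\tau_i\gamma_i=z\sigma_i\tau_i=0.
\end{equation}
Write $A^*_{\delta_i}=\delta_iD_i$. Then $D_i$ is a non-trivial path along a $g^*$-cycle, with first arrow $\rho_i$ and
last arrow $\omega_i$. By (V2) for $\delta_i$,
\begin{equation}\label{eq:tau}
z\tau_i=\tau_i\nu_i(\delta_i\tau_i)=c_{\nu_i}zD_i.
\end{equation}
Thus only $\rho_i$ and $\omega_i$ remain, and by \eqref{eq:kill} only when they are outer or of the form $\tau_j$.

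(a) \emph{Outer arrows, when $\ell_{\alpha_i}\geqslant4$.} If $\rho_i$ is outer, put $y=f(\rho_i)$. Then
$f(y)=g^{-1}(\alpha_i)$, so $[Z(y)]\in J$ by \eqref{eq:four}. The path $\rho_iB^*_y$ begins with $[Z(y)]$, so
$\rho_iz=0$. If $\omega_i$ is outer, put $y=f^{-1}(\omega_i)$. Then $f^{-1}(y)=g(\beta_i)$, so $[Z'(y)]\in J$. The path
$B^*_{g^*(y)}\omega_i$ ends with $[Z'(y)]$, so $z\omega_i=0$.

(b) \emph{Outer arrows, when $\ell_{\alpha_i}=3$.} Now $\gamma_i=\sigma_i$ is an outer arrow from $b_i$ to $a_i$, with
$f$-orbit $(\omega_i\ \gamma_i\ \rho_i)$. The arrows $\omega_i,\nu_i,\delta_i,\rho_i$ are therefore distinct, and
$\ell_{\nu_i}\geqslant4$. By \eqref{eq:four}, $z\rho_i=c_{\gamma_i}[Z'(\gamma_i)]=0$ and
$\omega_iz=c_{\gamma_i}[Z(\gamma_i)]=0$.

(c) \emph{Arrows $\tau_j$.} If $\rho_i=\tau_j$, then $a_i=a_j$ and $\rho_j=\tau_i$. If $\omega_i=\tau_j$, then $b_i=b_j$
and $\omega_j=\tau_i$. In both cases $i\neq j$, the path $D_j$ begins or ends with $\tau_i$, and $D_i$ begins or ends
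with $\tau_j$. Suppose that $z\tau_j\neq0$. Then \eqref{eq:kill} and \eqref{eq:tau} force $D_j=\tau_i$ and
$z\tau_i\neq0$, and in the same way $D_i=\tau_j$. Consequently $z\tau_j=c_{\nu_j}c_{\nu_i}z\tau_j$, and we have
$$B_{\delta_j}=\delta_j\alpha_i\beta_i\nu_j,\qquad B_{\delta_i}=\delta_i\alpha_j\beta_j\nu_i,\qquad c_{\nu_i}c_{\nu_j}=1.$$
This says that $\Lambda$ is a singular spherical algebra, which was excluded.
\end{proof}

The next sequence is part of the resolution of a simple module found by Erdmann and Skowro\'nski
\cite[proof of Lemma 5.2]{ES5}. For completeness, we deduce it from Theorem \ref{thm:ES}.

\begin{lem}\label{lem:exact} For each $i$, the sequence
$P_{c_i}\xrightarrow{\alpha_i}P_{a_i}\xrightarrow{w_i}P_{b_i}\xrightarrow{\beta_i}P_{c_i}$ is exact.
\end{lem}

\begin{proof} We drop the index $i$. The sequence is a complex by \eqref{eq:w}. Let $S$ be the top of $P_c$ and
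$M=\Ker\beta$. As $\alpha,\beta$ are the only arrows of $Q^\circ$ at $c$, we have $\beta\Lambda=\rad P_c$ and
$\Ker\alpha=\soc P_c$. Hence $M=\Omega^2S\cong\Omega^{-2}S=\Coker\alpha$. So $M$ has a simple top, and by dimensions it
suffices to prove $M=w\Lambda$.

The module $M$ is generated by the elements $v$ for which $\beta v$ is a defining relation. Apart from $w$, these are
among $\nu\delta g(\delta)$, $\nu\delta\alpha\beta$ and, if $\ell_\nu\geqslant4$, $\bar\nu f(\bar\nu)=c_\nu A_\nu$. All
three lie in $N=\nu\delta\rad\Lambda$. Since $M$ has a simple top, either $M=w\Lambda$ or $M\subseteq N$. Now
$$\dim_KM=\dim_KP_b-\dim_KP_c+1=\ell_\nu-1.$$
Also $\dim_KN\leqslant\ell_\nu-1$, because $N\subsetneq\nu\delta\Lambda\subsetneq\nu\Lambda$ and
$\dim_K\nu\Lambda<\dim_KP_d=\ell_\nu+2$. Thus $M\subseteq N$ would give $M=N$, contradicting
$\beta\nu\delta\alpha=z_c\neq0$.
\end{proof}

\section{An example}\label{sec:ex}

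The following example is used only for statement (3).

\begin{exmp}\label{ex:sph} Label the spherical quiver so that $a_1=b_2$ and $b_1=a_2$. Let $S(m,n,p,q)$ be the weighted
triangulation algebra with weight $m$ and parameter $p$ on $(\alpha_1\ \beta_1\ \alpha_2\ \beta_2)$, weight $n$ and
parameter $q$ on $(\nu_1\ \delta_1\ \nu_2\ \delta_2)$, and weight and parameter $1$ on both short orbits. We assume
$pq\neq1$ if $m=n=1$. By Theorem \ref{thm:ES}(3), its Cartan matrix $C$ satisfies
\begin{equation}\label{eq:cartan}
C_{a_ia_i}=m+n,\quad C_{c_ic_i}=m+1,\quad C_{d_id_i}=n+1,\quad C_{a_ic_i}=C_{c_ia_i}=m.
\end{equation}

Case $(E)$ is the case $\Lambda=S(1,1,p,q)$ and $\xi=(\xi_1,\xi_2)$. Then $\Lambda(\xi)$ has the following relations,
where $\{i,j\}=\{1,2\}$:
$$\nu_i\delta_i=\beta_i^*\alpha_i^*+p\tau_j,\qquad\alpha_i^*\tau_i=0=\tau_i\beta_i^*,$$
$$\tau_i\nu_i=q\nu_j\delta_j\nu_i,\qquad\delta_i\tau_i=q\delta_i\nu_j\delta_j,$$
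$$\delta_i\tau_i\tau_j=0=\tau_j\tau_i\nu_i.$$
Consider the spherical algebra $\Sigma=S(1,1,1,1-pq)$, which is defined and non-singular since $pq\notin\{0,1\}$. By
(W1), its elements $v_j=\nu_j\delta_j-\alpha_i\beta_i$ satisfy
$$\beta_jv_j=0=v_j\alpha_j,\qquad v_j\nu_i=pq\,\nu_j\delta_j\nu_i,\qquad\delta_iv_j=pq\,\delta_i\nu_j\delta_j.$$
Map $KQ(\xi)$ onto $\Sigma$ by exchanging the vertices $c_1$ and $c_2$, fixing the other vertices and the arrows
$\nu_i,\delta_i$, and sending
$$\alpha_i^*\mapsto\beta_j,\qquad\beta_i^*\mapsto\alpha_j,\qquad\tau_i\mapsto p^{-1}v_j.$$
This respects the first two lines of relations. By the second line, the two paths in the third line are sent to
$q^2B_{\delta_i}\delta_i=0$ and $q^2B_{\nu_i}\nu_i=0$. We obtain a surjective homomorphism
$\Psi:\Lambda(\xi)\to\Sigma$, which will turn out to be an isomorphism.
\end{exmp}

\section{Proof of Main Theorem}\label{sec:proof}

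We return to the setting of Section \ref{sec:vm}. Since $(\rad\Lambda)e_{c_i}=\Lambda\alpha_i$, every radical map from
$P_{c_i}$ to a projective module factors through $\alpha_i$. In particular, $\alpha_i:P_{c_i}\to P_{a_i}$ is a left
$\add(e\Lambda)$-approximation. Put
$$T_{c_i}=(P_{c_i}\xrightarrow{\alpha_i}P_{a_i})$$
in degrees $-1$ and $0$, and $T_x=P_x$ in degree $0$ for all other vertices $x$. By Theorem \ref{thm:tilt},
$T=\bigoplus_xT_x$ is a tilting complex. We write $\partial:T^{-1}\to T^0$ for its differential, $\Gamma=\End(T)$, and
$e_x\in\Gamma$ for the idempotent of $T_x$. Thus $e\Gamma e=e\Lambda e$.

Send the vertices and arrows of $Q^*$ to their classes in $e\Lambda e$, and $e_{c_i}$ to $e_{c_i}$. Send $\alpha_i^*$ to
the morphism $T_{a_i}\to T_{c_i}$ given by the identity of $P_{a_i}$, and $\beta_i^*$ to the morphism
$T_{c_i}\to T_{b_i}$ given by $w_i$. The latter is a chain map, because $w_i\alpha_i=0$. Then $\beta_i^*\alpha_i^*$ goes
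to $w_i$, the path $\tau_i\beta_i^*$ goes to $\alpha_i\beta_iw_i=0$, and $\alpha_i^*\tau_i$ goes to a map for which
$\beta_i$ is a null-homotopy. The relations (V2)--(V4) hold in $e\Lambda e$ by Proposition \ref{prop:corner}. So we have
an algebra homomorphism $\Phi:\Lambda(\xi)\to\Gamma$.

\begin{theorem}\label{thm:iso} $\Phi$ is an isomorphism.
\end{theorem}

\begin{proof} Write $L=\Lambda(\xi)$. We show that $\Phi$ restricts to bijections $eLe\to e\Gamma e$,
$e_{c_i}Le\to e_{c_i}\Gamma e$ and $Le_{c_i}\to\Gamma e_{c_i}$.

The natural map $KQ^*/J\to eLe$ is surjective, because $\beta_i^*\alpha_i^*=w_i$. Its composite with $\Phi$ is the
isomorphism of Proposition \ref{prop:corner}. So $eLe\to e\Gamma e$ is bijective.

Now fix $i$ and drop it from the notation. We have $e_cLe=\alpha^*eLe$, and
$$e_c\Gamma e=e_a\Lambda e/\alpha\Lambda e=e_a\Lambda e/\tau\Lambda e.$$
For $x\in e_aLe=e_a\Lambda e$, the element $\Phi(\alpha^*x)$ is the class of $x$. As $\alpha^*\tau=0$, the map
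$e_cLe\to e_c\Gamma e$ is bijective. This holds for every $i$, so we may identify $Le$ with $\Gamma e$.

It remains to treat $Le_c=Ke_c+Le_b\beta^*$. Projective $\Lambda$-modules are injective. So Lemma \ref{lem:exact} shows,
for every projective module $P$, that
\begin{enumerate}[(i)]
\item a map $v:P_a\to P$ with $v\alpha=0$ factors through $w$;
\item a map $v:P_b\to P$ with $vw=0$ factors through $\beta$.
\end{enumerate}
An element of $\Gamma e_c$ is represented by a chain map $(u,v):T_c\to T$, where $u:P_c\to T^{-1}$, $v:P_a\to T^0$ and
$v\alpha=\partial u$. The null-homotopic maps are the pairs $(h\alpha,\partial h)$ with $h:P_a\to T^{-1}$.

\emph{Surjectivity.} After subtracting a multiple of $e_c$ from $(u,v)$, we may assume that $u$ is radical, so
$u=h\alpha$. After a homotopy we may assume $u=0$. Then $v\alpha=0$, and (i) gives $v=xw$ with $x:P_b\to T^0$. The map
$x$ represents an element of $\Gamma e_b=Le_b$, and $(0,v)=\Phi(x\beta^*)$.

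\emph{Injectivity.} Suppose that $\Phi(\lambda e_c+x\beta^*)=0$, where $\lambda\in K$ and $x\in Le_b=\Gamma e_b$ is
represented by a map $x:P_b\to T^0$. Let $h$ be a null-homotopy. Since $h\alpha$ is radical, $\lambda=0$. Thus
$h\alpha=0$ and $xw=\partial h$. By (i) we have $h=h'w$, so $(x-\partial h')w=0$. By (ii), $x-\partial h'=y\beta$ for
some $y:P_c\to T^0$. Moreover $y=y'\alpha$, because $T^0\in\add(e\Lambda)$. Hence $x=y'\tau$ in $\Gamma e=Le$, and
$x\beta^*=y'\tau\beta^*=0$.
\end{proof}

Statements (1), (2), (4) and (5) now follow from Theorems \ref{thm:tilt}, \ref{thm:inv} and \ref{thm:ES}. The last
proposition is statement (3).

\begin{prop} If $\Lambda(\xi)$ is isomorphic to a weighted triangulation algebra, then $(E)$ holds. If $(E)$ holds, the
map $\Psi$ of Example \ref{ex:sph} is an isomorphism.
\end{prop}

\begin{proof} We begin with a calculation for $\Lambda=S(1,n,p,q)$ and $\xi=(\xi_1,\xi_2)$. Since $T$ is a tilting
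complex, $\dim_K\End(T_{c_i})$ is the Euler characteristic of the complex $\Hom^\bullet(T_{c_i},T_{c_i})$. By
\eqref{eq:cartan} this is $(n+1)+2-1-1=n+1$. As $e\Gamma e=e\Lambda e$, we conclude in this case that
\begin{equation}\label{eq:diag}
\dim_Ke_x\Lambda(\xi)e_x=n+1\quad\mbox{for all six vertices }x.
\end{equation}

Assume $(E)$. By \eqref{eq:cartan} and \eqref{eq:diag}, all diagonal Cartan numbers of $\Lambda(\xi)$ and of $\Sigma$
equal $2$. So the surjection $\Psi$ is injective on each $e_x\Lambda(\xi)e_x$. These spaces contain the socles of the
modules $e_x\Lambda(\xi)$, because $\Lambda(\xi)$ is symmetric. Hence $\Psi$ is injective.

Now let $\Lambda$ and $\xi$ be arbitrary, and suppose that $\Lambda(\xi)$ is isomorphic to a weighted triangulation
algebra $\Lambda'$ with quiver $Q'$. By statement (5), Theorem \ref{thm:ES} applies to $\Lambda'$. Virtual arrows form
cycles. So at each vertex of the Gabriel quiver of $\Lambda'$ the numbers of incoming and outgoing arrows are equal, and
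at most $2$.

The arrows of $Q(\xi)$ generate a nilpotent ideal of $\Lambda(\xi)$, since $\beta_i^*\alpha_i^*=w_i$ and long paths of
$Q^*$ vanish in $e\Lambda e$. The terms of length one in (V1)--(V4) are the paths $A^*_\eta$ of length one. Hence the
Gabriel quiver of $\Lambda(\xi)$ is $Q(\xi)$ without the arrows $\eta$ of $Q^*$ for which $B^*_\eta$ has length $2$.

Of the three arrows $\beta_1^*,\nu_1,\gamma_1$ starting at $b_1$, the first two are not deleted. So $\gamma_1$ is
deleted. Then $B^*_{\tau_1}=\tau_1\gamma_1$, the arrow $\tau_1$ is deleted too, and $\gamma_1$ goes from $b_1$ to $a_1$.
If $\gamma_1$ were outer, the only arrows of $Q(\xi)$ ending at $b_1$ would be $\tau_1$ and $f^{-1}(\gamma_1)$. The
Gabriel quiver would then have two arrows leaving $b_1$ and at most one entering it. Therefore $\gamma_1=\tau_j$ for some
$j$. This means that $\Lambda=S(1,n,p,q)$ and $\xi=(\xi_1,\xi_2)$.

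The Gabriel quiver now has six vertices, eight arrows and no closed path of length $2$. Thus $Q'$ has twelve arrows,
four of them virtual. A virtual arrow $\eta$ of $Q'$ with $g(\eta)=\eta$ would give a closed path formed by the
non-virtual arrows $f(\eta)=\bar\eta$ and $f^2(\eta)=g^{-1}(\bar\eta)$. So $Q'$ has two virtual orbits of length $2$,
and their blocks contain all twelve arrows. Hence $\Lambda'\cong S(m',n',p',q')$ for some $m',n',p',q'$. Comparing
\eqref{eq:cartan} with \eqref{eq:diag} gives
$$m'+n'=m'+1=n'+1=n+1.$$
So $n=1$, and $(E)$ holds.
\end{proof}

\end{document}
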